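\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\ub}{\mathrm{b}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[On minimal maps and minimal sets on manifolds]{On minimal maps and minimal sets on manifolds of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37B45, 54C10}

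\begin{document}

\begin{abstract}
We prove that every compact connected PL manifold $M$ with $\dim M\geq 3$ and $\ub_1(M)>0$, with or without boundary, admits a minimal continuous self-map. Applied to a solid torus, this gives on every manifold of dimension at least three a self-map with a proper minimal set that has nonempty interior. It settles, in the negative, the question whether the dichotomy proved for surfaces by Kolyada, Snoha, and Trofimchuk holds in higher dimensions. We also obtain non-monotone minimal maps of tori, and we determine which three-manifolds with boundary and which closed orientable PL four-manifolds admit minimal maps. The proof uses irreducible parts of multivalued maps, which resemble Edeko's irreducible parts of functions on locally connected spaces, to shrink a multivalued map to a minimal one.
\end{abstract}

\maketitle

Which spaces carry a minimal map, and which subsets of a given space occur as minimal sets, are among the oldest questions of topological dynamics. For a homeomorphism of a connected space, the frontier of a minimal set is invariant, so a minimal set is either the whole space or nowhere dense. For a similar reason, a manifold with nonempty boundary has no minimal homeomorphism. Neither argument applies to noninvertible maps, and noninvertible minimal maps do exist on manifolds: on the two-torus \cite{KST01}, on the Klein bottle \cite{ST16}, and on every compact manifold of dimension at least two that has a minimal homeomorphism \cite{BK18}. On surfaces, they nevertheless behave very much like homeomorphisms.

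\begin{theorem*}[\cite{BOT05}, \cite{KST08}]
Let $g$ be a continuous self-map of a compact connected surface $M$, with or without boundary.
\begin{enumerate}[(i)]
\item Every minimal set of $g$ is equal to $M$ or nowhere dense.
\item If $g$ is minimal, then $M$ is the torus or the Klein bottle. In particular, $M$ has no boundary and admits a minimal homeomorphism.
\item If $g$ is minimal, then $g$ is monotone, i.e., its fibers are connected.
\end{enumerate}
\end{theorem*}

Parts (ii) and (iii) are due to Blokh, Oversteegen, and Tymchatyn, and part (i) to Kolyada, Snoha, and Trofimchuk. Whether the dichotomy (i) holds in dimensions greater than two has remained open, see \cite{KST08,KST14}. To our knowledge, there was also no example in any dimension of a minimal map on a manifold with nonempty boundary, on a closed manifold without minimal homeomorphisms, or on a manifold and with a disconnected fiber. Our main result provides all of these.

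\begin{theorem*}
Let $M$ be a compact connected PL manifold, with or without boundary, such that $\dim M\geq3$ and $\ub_1(M)>0$. Then $M$ admits a minimal map $g$. It can be chosen to have any prescribed irrational circle rotation as a factor and to be homotopic to a map that factors through the circle.
\end{theorem*}

It follows that (i) fails on \emph{every} manifold of dimension at least three (Corollary~\ref{cor:interior}) and that (iii) fails on $\T^n$ for all $n\geq3$ (Corollary~\ref{cor:monotone}). In place of (ii), we find that a compact connected three-manifold with nonempty boundary, or a closed connected orientable PL four-manifold, admits a minimal map if and only if its first Betti number is positive (Corollary~\ref{cor:classification}).

One step of our proof has a parallel in the work of Edeko \cite{Edeko}. Its key idea is that on a locally connected space, one may pass from a function to its \emph{irreducible parts}, the pieces supported on the components of its cozero set, without losing regularity. Edeko uses this to reprove the theorem of Hauser and J\"ager \cite{HJ} that maximal equicontinuous factors are monotone, and then to bound these factors in terms of $\ub_1$. We use a similar operation for a construction. From $\ub_1(M)>0$ we obtain a monotone map $M\to\T$, and over a rotation of $\T$ we consider multivalued self-maps of $M$. We cut such a multivalued map down until all of its orbits visit a given open set, and then keep only one irreducible part of each of its values. As for functions, this preserves regularity and commutes with increasing limits. Since the remaining values are connected, they can be filled almost densely by a single-valued map, which we obtain by moving the irreducible parts of a bump function independently of each other.

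Some other ingredients have precedents as well. Securing one open condition at a time is the usual way of building minimal homeomorphisms, see \cite{FH77,GW79}, although our approximating maps are not even surjective. Maps that collapse every coarse arc while remaining transitive through ever finer ones occur on dendrites in \cite{HM14,BFK17}; those maps have fixed points. Monotone open maps on manifolds of dimension at least three were constructed in great generality in \cite{Walsh}. We need additional control of the fibers and therefore give a direct construction. Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:parts} treats irreducible parts and the approximation result, and Section~\ref{sec:minimal} contains the proof of the main theorem.

\medskip
\textbf{Notation and Terminology.} All maps are continuous. A self-map $g$ of a compact metric space is \emph{minimal} if every forward orbit is dense. A \emph{minimal set} of a self-map $g$ is a nonempty compact set $A$ with $g(A)\subset A$ on which $g$ is minimal. We write $\T=\R/\Z$ and fix an irrational $\alpha\in\T$. The $i$-th rational Betti number is denoted by $\ub_i$, and $[h\neq0]$ is the set on which a function $h$ does not vanish. The support of $h$ is the closure of this set. Smooth manifolds and three-manifolds have PL structures. We use freely that in a locally compact, locally connected metric space, connected open sets are arcwise connected. A \emph{local flow} $(x,t)\mapsto x\cdot t$ is defined on an open set of pairs, for each $x$ on an interval of times containing $0$, and its time-$t$ maps are homeomorphisms between open sets.

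\section{Circle-valued maps and relations}\label{sec:prelim}

We work with spaces that look like bundles over the circle outside of finitely many fibers. For a map $p\colon X\to\T$, we write $X_z=p^{-1}(z)$.

\begin{definition}\label{def:admissible}
Let $(X,d)$ be a compact metric space. A map $p\colon X\to\T$ is \emph{admissible} if there are a dense open set $\Xo\subset X$ and a local flow on $\Xo$ with $p(x\cdot t)=p(x)+t$ such that the following hold for the fibers $\Xo_z=\Xo\cap X_z$.
\begin{enumerate}[(a)]
\item Each $\Xo_z$ is connected and locally connected and has more than one point. Every arc in $\Xo_z$ is nowhere dense in $\Xo_z$.
\item $X_z\subset\Xo$ for all but finitely many $z\in\T$.
\item For each $\eta>0$ there is a compact set $C\subset\Xo$ such that every $y\in\Xo$ is joined to a point of $C$ by a path in $\Xo_{p(y)}$ of diameter less than $\eta$.
\end{enumerate}
\end{definition}

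\begin{example}\label{ex:product}
Let $Y$ be a nondegenerate locally connected metric continuum in which every arc is nowhere dense, such as a ball of dimension at least two or a dendrite with a dense set of endpoints. Then the projection $\T\times Y\to\T$ is admissible, with $\Xo=\T\times Y$ and $(z,y)\cdot t=(z+t,y)$.
\end{example}

\begin{remark}
Connected fibers are to be expected here. The monotonicity theorem of \cite{HJ,Edeko} extends to all surjective self-maps of locally connected continua \cite[Theorem~3.3]{Daghar}. Thus, if a circle rotation is to be the maximal equicontinuous factor of a minimal map on such a space, the factor map has to be monotone.
\end{remark}

Until the end of the proof of Theorem~\ref{thm:admissible}, we fix an admissible map $p\colon X\to\T$. By (b), we can also fix a coset $\Lambda$ of $\Z\alpha$ in $\T$ such that $X_z\subset\Xo$ for all $z\in\Lambda$.

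Each $x\in\Xo_z$ has a neighborhood basis of \emph{flow boxes} $V\cdot(-r,r)\cong V\times(-r,r)$ with $V$ open and connected in $\Xo_z$. In particular, $p$ is open on $\Xo$. Moving a path by the flow and correcting its endpoints inside flow boxes gives the following stability property.
\begin{itemize}
\item[($*$)] Let $\omega$ be a path from $y_0$ to $y_1$ in a fiber of $\Xo$ and let $O\subset\Xo$ be a neighborhood of its image. If $y_0'$ and $y_1'$ lie in a common fiber and are close enough to $y_0$ and $y_1$, they are joined by a path that lies in this fiber and in $O$.
\end{itemize}
For $y,y'\in\Xo_z$, let $\rho(y,y')$ be the infimum of the diameters of paths from $y$ to $y'$ in $\Xo_z$. This is a metric on each $\Xo_z$, and $d\leq\rho\leq\diam X$.

Call $T\subset\Xo$ \emph{thin} if the union of the flow lines through $T$ meets each $\Xo_z$ in a meager subset of $\Xo_z$. Finite unions of thin sets are thin, and so is everything contained in the flow lines through a thin set. Points and arcs in fibers are thin by (a), because only countably many times $t$ lead from one given fiber to another. By Baire's theorem, the points whose flow lines miss a given thin set are dense in every $\Xo_z$.

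\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item For each $z\in\T$, the points whose removal disconnects some connected open subset of $\Xo_z$ form a meager subset of $\Xo_z$.
\item There is a map $\gamma\colon\T\to\Xo$ with thin image such that $p\circ\gamma=\mathrm{id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix a countable basis of connected open sets of $\Xo_z$ and a countable dense set $D$. For each basis element $O'$ and any two points of $D\cap O'$, choose an arc joining them in $O'$. Suppose that $O$ is connected and open and that $O\setminus\{y\}$ is the union of disjoint nonempty open sets $O_1$ and $O_2$. Then $y$ lies in the closures of both. Hence a basis element $O'$ with $y\in O'\subset O$ meets both $D\cap O_1$ and $D\cap O_2$, and $y$ lies on one of the countably many chosen arcs.

For (b), choose points $z_1,\dots,z_m$ in cyclic order such that over a neighborhood of each interval $[z_i,z_{i+1}]$ there is a section $\gamma_i$ that follows a flow line. Join $\gamma_{i-1}(z_i)$ to $\gamma_i(z_i)$ by an arc or constant path $\omega_i\colon[0,1]\to\Xo_{z_i}$. For small $r>0$, set $\gamma(z_i+t)=\omega_i(t/r)\cdot t$ for $0\leq t\leq r$ and $\gamma=\gamma_i$ on $[z_i+r,z_{i+1}]$.
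\end{proof}

By a \emph{relation} we always mean a relatively open subset $G$ of
\[
E=\{(x,y)\in X\times\Xo\mid p(y)=p(x)+\alpha\}.
\]
We regard it as a multivalued map with values $G(x)=\{y\mid(x,y)\in G\}$ and call $x$ a \emph{predecessor} of each $y\in G(x)$. A \emph{selection} of $G$ is a map $f\colon X\to\Xo$ whose graph lies in $G$, and a \emph{skew map} is a selection of $E$. A \emph{$G$-chain} of length $n$ is a sequence $x_0,\dots,x_n$ with $(x_j,x_{j+1})\in G$ for $j<n$. We call $G$ \emph{mixing}, with \emph{mixing time} $N\geq1$, if any $x\in X$ and $y\in\Xo$ with $p(y)=p(x)+N\alpha$ are joined by a $G$-chain of length $N$.

\begin{remark}\label{rem:chains}
If $G$ is mixing, then all its values are nonempty, so every integer larger than a mixing time is again one. It follows that every $y\in\Xo$ has a predecessor in $\Xo$. For any relation, a chain remains a chain if its points are moved slightly within their fibers. Moreover, being joined by a chain of length $n$ is an open condition on pairs $(x,y)\in X\times\Xo$ with $p(y)=p(x)+n\alpha$, since the intermediate points can be moved by the flow. For the same reason, the points having a predecessor in $\Xo$ form an open set.
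\end{remark}

\section{Irreducible parts and approximation of relations}\label{sec:parts}

On a locally connected compact space, the irreducible parts of a function $h$ are the functions $\mathbf 1_Oh$ for the components $O$ of $[h\neq0]$. It is shown in \cite[Section~2]{Edeko} that passing to irreducible parts preserves equicontinuity and is compatible with increasing limits. We need the counterparts of these two facts for relations.

\begin{definition}
Let $f$ be a selection of a relation $G$. The \emph{irreducible part} of $G$ through $f$ is the set $G^f\subset G$ for which $G^f(x)$ is the component of $G(x)$ containing $f(x)$. For a skew map $f$ and $\delta>0$, we set
\[
B(f,\delta)=\{(x,y)\in E\mid\rho(f(x),y)<\delta\}.
\]
\end{definition}

\begin{lemma}\label{lem:parts}
Let $f$ be a selection of a relation $G$.
\begin{enumerate}[(a)]
\item $G^f$ is open in $E$.
\item If $G$ is the union of an increasing sequence of relations $G_k$ with selection $f$, then $G^f=\bigcup_kG_k^f$.
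\item $B(f,\delta)$ is open in $E$ and has connected values.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x,y)\in G^f$ and choose a path $\omega$ from $f(x)$ to $y$ in $G(x)$. By compactness, there are neighborhoods $O'$ of $x$ and $O$ of the image of $\omega$ with $(O'\times O)\cap E\subset G$. Now (a) follows from ($*$) and the continuity of $f$. In the situation of (b), the image of $\omega$ lies in some $G_k(x)$, which proves (b). For (c), openness follows from ($*$) with $\diam O<\delta$. The values are connected because a path of diameter less than $\delta$ that starts at $f(x)$ and stays in its fiber of $\Xo$ lies in $B(f,\delta)(x)$.
\end{proof}

Our approximating maps locally depend on only one real parameter besides $p$.

\begin{definition}
A \emph{sheet} is a map $c\colon J\times[0,1]\to\Xo$ with thin image, where $J\subset\T$ is a compact interval and $p(c(z,u))=z+\alpha$. A skew map $f$ is \emph{slender} if every point of $X$ has a neighborhood on which
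\[
f(x)=c(p(x),k(x))
\]
for a sheet $c$ and a continuous function $k$ with values in $[0,1]$. It is \emph{collapsing} if $f^n(X_z)$ is a single point for some $z\in\Lambda$ and $n\geq1$.
\end{definition}

The image of a slender map is compact and thin. The next lemma shows that a slender selection can be pushed to any point of its irreducible part.

\begin{lemma}\label{lem:graft}
Let $f$ be a slender selection of a relation $G$ and let $(x,y)\in G^f$ with $x\in\Xo$. Then there are a flow box $O=V\cdot(-r,r)$ with $x\in V$ and a compact thin set $T$ with the following property. For every continuous $h\colon X\to[0,1]$ with support in $O$, there is a slender selection $f_h$ of $G$ such that
\begin{enumerate}[(a)]
\item $f_h=f$ on $[h=0]$, and $f_h$ is homotopic to $f$ relative to this set,
\item $f_h([h\neq0])\subset T$,
\item $f_h(v\cdot t)=y\cdot t$ whenever $v\in V$, $|t|<r$, and $h(v\cdot t)=1$.
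\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=c(p,k)$ near $x$ and set $z_0=p(x)$ and $u_0=k(x)$. Since $p$ is open at $x$, the sheet $c$ is defined over a neighborhood of $z_0$. Let $\omega\colon[0,1]\to G(x)$ be an arc or constant path from $f(x)=c(z_0,u_0)$ to $y$. For small $|t|$, set
\[
c'(z_0+t,u)=
\begin{cases}
c(z_0+(1-2u)t,u_0)\cdot(2ut), & 0\leq u\leq\frac12,\\
\omega(2u-1)\cdot t, & \frac12\leq u\leq1.
\end{cases}
\]
This is a sheet, since its image lies on the flow lines through the images of $c$ and $\omega$. For $x'$ near $x$, define
\[
\Phi(x',s)=
\begin{cases}
c\bigl(p(x'),(1-3s)k(x')+3su_0\bigr), & 0\leq s\leq\frac13,\\
c(p(x'),u_0), & \frac13\leq s\leq\frac23,\\
c'(p(x'),3s-2), & \frac23\leq s\leq1.
\end{cases}
\]
Then $\Phi$ is continuous, and $\Phi(x,s)$ lies on $\omega$ for all $s$. As $G$ is open, there is a flow box $O$ around $x$ such that $(x',\Phi(x',s))\in G$ for all $x'\in O$ and $s\in[0,1]$. Let $T$ be the union of the images of $c$ and $c'$.

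Set $f_h(x')=\Phi(x',h(x'))$ on $O$ and $f_h=f$ elsewhere. This is a selection of $G$, and (a)--(c) hold, the homotopy being $s\mapsto f_{sh}$. On $O\cap[h<\frac23]$, the map $f_h$ is given by the sheet $c$ and the function $(1-\sigma)k+\sigma u_0$ with $\sigma=\min(3h,1)$. On $[h>\frac13]$, it is given by $c'$ and $\max(3h-2,0)$. Outside the support of $h$ it equals $f$. Hence $f_h$ is slender.
\end{proof}

We refer to this operation as \emph{grafting} at $(x,y)$ along $h$. Finitely many grafts along functions $h_1,\dots,h_m$ with disjoint supports can be performed at the same time. The result agrees locally with $f$ or with one of the $f_{h_i}$, so it is again a slender selection of $G$ homotopic to $f$.

\begin{proposition}\label{prop:approx}
Let $f$ be a slender collapsing selection of a relation $G$ such that $G^f$ is mixing, and let $\delta>0$. Then $G$ has a slender collapsing selection $f'$, homotopic to $f$, such that $B(f',\delta)$ is mixing.
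\end{proposition}

\begin{proof}
Let $N$ be a mixing time of $G^f$ and choose $C$ as in Definition~\ref{def:admissible}(c) for $\eta=\delta/2$. By Lemma~\ref{lem:parts}(a), the set $G^f\cap(\Xo\times\Xo)$ is open in the locally compact metric space $E$. Exhaust it by an increasing sequence of relations with compact closures in it. By Remark~\ref{rem:chains} and compactness, we obtain a compact set $K\subset G^f\cap(\Xo\times\Xo)$ such that any $x_0,x_N\in C$ with $p(x_N)=p(x_0)+N\alpha$ are joined by a chain $x_0,\dots,x_N$ with all $(x_j,x_{j+1})\in K$.

Apply Lemma~\ref{lem:graft} to each $(x,y)\in K$. By ($*$), we may shrink the resulting flow box to a flow box $V\cdot(-2r,2r)$ in which any two points of the same fiber have $\rho$-distance less than $\delta/2$. Again by ($*$), the set
\[
\{(v\cdot t,y')\in E\mid v\in V,\ |t|<r,\ \rho(y',y\cdot t)<\delta/2\}
\]
is a neighborhood of $(x,y)$ in $E$. Finitely many of these sets cover $K$. Denote their data by $V_i$, $r_i$, $y_i$, and $T_i$, and let $T$ be the compact thin set $f(X)\cup\bigcup_iT_i$.

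Choose successively points $v_i\in V_i$ whose flow lines are distinct and miss $T$. Then there are continuous functions $h_i\colon X\to[0,1]$ with pairwise disjoint supports such that $h_i=1$ on $v_i\cdot[-r_i,r_i]$ and the support of $h_i$ lies in $(V_i\cdot(-2r_i,2r_i))\setminus T$. Let $f'$ be obtained by grafting along all the $h_i$. Since $f'(v_i\cdot t)=y_i\cdot t$ for $|t|\leq r_i$, for each $(x,y)\in K$ there is an $x'\in\Xo_{p(x)}$ with
\begin{equation}\label{eq:dense}
\rho(x,x')<\delta/2\quad\text{and}\quad\rho(f'(x'),y)<\delta/2.
\end{equation}

Both $f$ and $f'$ take values in $T$, and they agree on $T$. Therefore $(f')^{n+1}=f^n\circ f'$ for all $n$. If $f^n(X_z)$ is a point, so is $(f')^{n+1}(X_{z-\alpha})$, and hence $f'$ is collapsing.

Finally, let $x\in X$ and $y\in\Xo$ satisfy $p(y)=p(x)+(N+1)\alpha$. Choose $x_0,x_N\in C$ with $\rho(f'(x),x_0)<\delta/2$ and $\rho(x_N,y)<\delta/2$, and join them by a chain with links $(x_j,x_{j+1})\in K$. For each link choose $x_j'$ as in \eqref{eq:dense}. By the triangle inequality, $x,x_0',\dots,x_{N-1}',y$ is a $B(f',\delta)$-chain. Thus $B(f',\delta)$ is mixing.
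\end{proof}

\section{Minimal maps}\label{sec:minimal}

Let $g\colon X\to X$ satisfy $p\circ g=p+\alpha$ and let $U\subset X$ be open. We say that $U$ \emph{catches} $g$ if
\[
g^n(X_z\setminus U)\subset U\qquad\text{for some }z\in\T\text{ and }n\geq1.
\]
In that case every forward orbit of $g$ meets $U$. Indeed, the set $D=\{x\mid x\notin U,\ g^n(x)\notin U\}$ is compact and $z\notin p(D)$. Since the rotation is minimal, every forward orbit contains a point outside $D$.

The difficulty is to impose this condition on a relation without destroying the mixing property. We do so by letting the chains that start in $U$ gradually take over the task of covering the fibers. Once they have done so, all other chains can be collapsed and sent into $U$.

\begin{proposition}\label{prop:trap}
Let $f_0$ be a slender collapsing skew map such that $G=B(f_0,\delta)$ is mixing, and let $U\subset X$ be open and nonempty. Then there are a relation $G'\subset G$, a slender collapsing selection $f$ of $G'$ homotopic to $f_0$, and an $\eta>0$ such that
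\begin{enumerate}[(a)]
\item $(G')^f$ is mixing,
\item $U$ catches every map $g\colon X\to X$ with $p\circ g=p+\alpha$ that has uniform distance at most $\eta$ from some selection of $G'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $U\subset\Xo$, so that $p(U)$ is open. Let $N\geq2$ be a mixing time of $G$, and let $z_*\in\Lambda$ and $n\geq1$ be such that $f_0^n(X_{z_*})$ is a point. Choose $k\geq N$ with $z_0:=z_*-k\alpha\in p(U)$, and set
\[
z_j=z_0+j\alpha,\qquad Y_j=X_{z_j},\qquad m=k+n.
\]
The $Y_j$ are pairwise disjoint compact subsets of $\Xo$. Choose $\ell\geq m+N$ with $z_\ell\in p(U)$. Recall that $G$ has connected values, so it equals its irreducible part through any selection.

\emph{Step 1: The selection.} Let $f_0^n(Y_k)=\{q_m\}$ and choose a $G$-chain $q_m,\dots,q_\ell$ with $q_\ell\in U$. For $m\leq j<\ell$, graft at $(q_j,q_{j+1})$ along a function equal to $1$ at $q_j$, choosing the supports disjoint from each other and from $Y_0,\dots,Y_{m-1}$. This gives a slender selection $f$ of $G$, homotopic to $f_0$, with
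\begin{equation}\label{eq:collapse}
f^{\ell-k}(Y_k)=\{q_\ell\}\subset U.
\end{equation}
In particular, $f$ is collapsing.

\emph{Step 2: Finitely many points that cover the fibers.} Call a point of $Y_j$ \emph{good} if it lies outside $f(X)$ and its removal disconnects no connected open subset of $Y_j$. Good points are dense in $Y_j$ by Lemma~\ref{lem:basic}(a) and the thinness of $f(X)$. Fix a good point $x_0\in U\cap Y_0$. Every $y\in Y_k$ is the endpoint of a $G$-chain $x_0,\dots,x_{k-1},y$, and we may take $x_1,\dots,x_{k-1}$ to be good. Finitely many of the open sets $G(x_{k-1})$ obtained in this way cover $Y_k$. Similarly, for $j\geq k$ finitely many sets $G(x)$ with $x\in Y_j$ good cover $Y_{j+1}$. Thus there are finite sets $P_j\subset Y_j$ of good points, $0\leq j<\ell$, with $P_0=\{x_0\}$ and
\begin{equation}\label{eq:P}
P_{j+1}\subset G(P_j)\ \text{ for }j<k-1,\qquad G(P_j)=Y_{j+1}\ \text{ for }k-1\leq j<\ell.
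\end{equation}

We choose neighborhoods $W_j$ of $P_j$, open in $Y_j$, such that $W_0\subset U$, such that $\overline{W_j}\cap f(X)=\emptyset$, and such that the following holds for $j<k-1$.
\begin{itemize}
\item[($**$)] For each $y\in Y_{j+1}\setminus G(P_j)$ there are an $x\in Y_j$ and a path from $f(x)$ to $y$ in $G(x)\setminus\overline{W_{j+1}}$.
\end{itemize}
To see that this is possible, take such a $y$ and a predecessor $x$. Since the points of $P_{j+1}$ are good, the open set $G(x)\setminus P_{j+1}$ is connected and contains $f(x)$. It contains $y$ by \eqref{eq:P}. Hence it contains a path from $f(x)$ to $y$ and the closure of a connected open neighborhood of $y$ in $Y_{j+1}$. Finitely many such neighborhoods cover the compact set $Y_{j+1}\setminus G(P_j)$. It suffices to choose $\overline{W_{j+1}}$ disjoint from their closures and from the corresponding paths.

\emph{Step 3: Cutting down the relation.} Choose $\beta>0$ smaller than the distance between $f(X)$ and each $\overline{W_j}$. By \eqref{eq:collapse} and uniform continuity, we may also assume that every sequence $x_{k-1},\dots,x_\ell$ with $x_{k-1}\in Y_{k-1}$ and $d(f(x_j),x_{j+1})<\beta$ ends in $U$. Let $\Gamma$ be the union of the compact sets
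\[
\Gamma_j=
\begin{cases}
(Y_j\setminus W_j)\times\overline{W_{j+1}}, & 0\leq j<k-1,\\
\{(x,y)\in(Y_j\setminus W_j)\times Y_{j+1}\mid d(f(x),y)\geq\beta\}, & k-1\leq j<\ell.
\end{cases}
\]
It is disjoint from the graph of $f$.

Suppose that $p\circ g=p+\alpha$ and that the graph of $g$ misses $\Gamma$. For $x\in Y_0\setminus U$, induction shows that $g^j(x)\notin W_j$ for all $j<\ell$ and that $d(f(g^j(x)),g^{j+1}(x))<\beta$ for $k-1\leq j<\ell$. So $g^\ell(x)\in U$, and $U$ catches $g$. Using the maximum metric on $X\times X$, set
\[
G_\eta=\{(x,y)\in G\mid\dist((x,y),\Gamma)>\eta\}\qquad(\eta\geq0).
\]
For all small $\eta>0$, the map $f$ is a selection of $G_\eta$, and we have just seen that (b) holds for $G'=G_\eta$. It remains to show that $H_\eta:=G_\eta^f$ is mixing if $\eta$ is small enough.

\emph{Step 4: Mixing.} First, every $y\in\Xo$ has an $H_0$-predecessor in $\Xo$. Indeed, $H_0(x)=G(x)$ if $x$ lies in some $P_j$ or outside $Y_0\cup\dots\cup Y_{\ell-1}$. This takes care of all $y$ outside $Y_1\cup\dots\cup Y_\ell$ and of all $y\in G(P_j)$. By \eqref{eq:P}, the remaining points are those treated in ($**$).

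Set $L=(\ell+1)N+\ell$. Let $I$ be a union of $\ell$ nondegenerate closed intervals centered at $z_0,\dots,z_{\ell-1}$. We take them so short that $p^{-1}(I+\alpha)\subset\Xo$ and that each of them contains at most one of any $L$ consecutive points of an orbit of the rotation. The set of points with an $H_\eta$-predecessor in $\Xo$ is open, and by Lemma~\ref{lem:parts}(b) it increases to $\Xo$ as $\eta\downarrow0$. For small $\eta>0$ it therefore contains the compact set $p^{-1}(I+\alpha)$. For small $\eta>0$ we also have
\begin{equation}\label{eq:free}
H_\eta(x)=G(x)\qquad\text{whenever }p(x)\notin I.
\end{equation}
Fix such an $\eta$. Then every point of $\Xo$ has an $H_\eta$-predecessor in $\Xo$.

Now let $x\in X$ and $y\in\Xo$ with $p(y)=p(x)+L\alpha$. At most $\ell$ of the points $p(x)+j\alpha$, $0\leq j<L$, lie in $I$. So there are $N$ consecutive indices $j=a,\dots,a+N-1$ for which they do not. Put $x_j=f^j(x)$ for $j\leq a$. Put $x_L=y$ and choose $H_\eta$-predecessors in $\Xo$ down to $x_{a+N}$. Finally, join $x_a$ to $x_{a+N}$ by a $G$-chain of length $N$. By \eqref{eq:free}, the result is an $H_\eta$-chain from $x$ to $y$.
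\end{proof}

Applying Propositions~\ref{prop:trap} and~\ref{prop:approx} alternately produces a minimal map.

\begin{theorem}\label{thm:admissible}
Let $p\colon X\to\T$ be admissible and $\alpha$ irrational. Then there is a minimal map $g\colon X\to X$ with $p\circ g=p+\alpha$. It is a uniform limit of maps homotopic to $x\mapsto\gamma(p(x)+\alpha)$ for a section $\gamma$ of $p$.
\end{theorem}

\begin{proof}
Let $(U_i)_{i\geq0}$ be a basis of nonempty open subsets of $X$. We construct slender collapsing skew maps $f_i$ and numbers $\delta_i>0$ such that $B(f_i,\delta_i)$ is mixing. With $\gamma$ from Lemma~\ref{lem:basic}(b), start with $f_0(x)=\gamma(p(x)+\alpha)$ and $\delta_0=1+\diam X$, so that $B(f_0,\delta_0)=E$.

Given $f_i$ and $\delta_i$, apply Proposition~\ref{prop:trap} to $U_i$ and obtain a relation $G_i'\subset B(f_i,\delta_i)$, a selection of it, and $\eta_i>0$. Set $\delta_{i+1}=\frac12\min(\delta_i,\eta_i)$. By Proposition~\ref{prop:approx}, $G_i'$ has a slender collapsing selection $f_{i+1}$, homotopic to $f_i$, such that $B(f_{i+1},\delta_{i+1})$ is mixing.

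The uniform distance between $f_i$ and $f_{i+1}$ is at most $\delta_i$. Hence the $f_i$ converge uniformly to a map $g\colon X\to X$ with $p\circ g=p+\alpha$, and the distance between $g$ and $f_{i+1}$ is at most $2\delta_{i+1}\leq\eta_i$. So each $U_i$ catches $g$, and every forward orbit of $g$ is dense.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected PL manifold, with or without boundary, such that $\dim M\geq3$ and $\ub_1(M)>0$. Then $M$ admits a minimal map $g$. It can be chosen to have any prescribed irrational circle rotation as a factor and to be homotopic to a map that factors through the circle.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pl} below, Theorem~\ref{thm:admissible} applies to $M$. The claim about the homotopy class follows because sufficiently close self-maps of a compact polyhedron are homotopic.
\end{proof}

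\begin{lemma}\label{lem:pl}
Every manifold $M$ as in Theorem~\ref{thm:main} has an admissible map $p\colon M\to\T$.
\end{lemma}

\begin{proof}
Let $n=\dim M$. The preimage of a generic point under an essential PL map $M\to\T$ is a properly embedded bicollared hypersurface. One of its components, $\Sigma$, has nonzero intersection number with some loop and hence does not separate $M$. Cutting along $\Sigma$ gives a connected manifold $W$ with two copies $\Sigma_0,\Sigma_1$ of $\Sigma$ in its boundary. The associated infinite cyclic cover $\widetilde M$ is a union of copies $W_k$ of $W=W_0$, $k\in\Z$, with $W_{k-1}\cap W_k=\Sigma_k$.

Choose a finite connected PL graph $\Theta\subset W$ that meets $\partial W$ in a single point of $\Sigma_0$ and for which $H_1(\Theta)\to H_1(W)$ is onto. Set $A=\Sigma_0\cup\Theta$. Triangulate $M$ such that $\Sigma_0$, $\Sigma_1$, and $A$ are full subcomplexes of $W$. For a full subcomplex $Q$, the subcomplex $W-Q$ spanned by the remaining vertices is a deformation retract of $W\setminus Q$. If $Q$ is $A$, $\Sigma_1$, or a vertex, then $Q\setminus\partial W$ has dimension at most $1\leq n-2$. In these cases, general position shows that
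\begin{equation}\label{eq:gp}
W-Q\text{ is connected and }H_1(W-Q)\to H_1(W)\text{ is onto.}
\end{equation}

\emph{The map.} In the $1$-skeleton of $W$, contract the parts in $A$ and $\Sigma_1$ to vertices $a$ and $b$, and add an edge $ab$. By \eqref{eq:gp}, this graph is $2$-connected. By the $st$-numbering theorem \cite{LEC}, the vertices of a finite $2$-connected graph with an edge $ab$ can be ordered with $a$ first and $b$ last such that every other vertex has an earlier and a later neighbor.

Now list the vertices of $W$ outside $\Sigma_1$ as follows: first those of $\Sigma_0$, then the other vertices of $A$ such that each is adjacent to an earlier one, and then the rest in the order just obtained. Give them strictly increasing values in $(0,1)$, and give their copies in $W_k$ the same values plus $k$. Affine extension yields a function $\tilde p\colon\widetilde M\to\R$ that is injective on the vertices and descends to a map $p\colon M\to\T$.

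Every vertex of $\widetilde M$ has a lower and a higher neighbor. For vertices of $W$ outside $A\cup\Sigma_1$ this holds by construction. A vertex of $A$ lies in an $n$-simplex of $W$, which by fullness has a vertex outside $A$, and this vertex is higher. A vertex of $A\setminus\Sigma_0$ has a lower neighbor by construction. A vertex of $\Sigma_0$ has one in any $n$-simplex of $W_{-1}$ containing it.

\emph{The flow.} Let $M^\circ$ be $M$ with its vertices removed. In barycentric coordinates $(x_v)$ on $\widetilde M$, the formula
\[
x_v(s)=\frac{x_v\,e^{s\tilde p(v)}}{\sum_wx_w\,e^{s\tilde p(w)}}
\]
defines a flow that commutes with the deck transformations. It fixes the vertices, and $\tilde p$ increases strictly along all other orbits. Parametrizing these orbits by $\tilde p$ gives a local flow on $M^\circ$ with $p(x\cdot t)=p(x)+t$. Condition (b) of Definition~\ref{def:admissible} is clear.

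\emph{Condition (a).} Fix $c\in[0,1)$, and let $M'$ be $\widetilde M$ with the vertex at level $c$ removed, if there is one. The fiber of $M^\circ$ over $c$ is homeomorphic to $F=M'\cap[\tilde p=c]$. Each point of $F$ is interior to a simplex on which $\tilde p$ is nonconstant, so $F$ is a PL manifold of dimension $n-1\geq2$, possibly with boundary. We only have to show that it is connected.

The set $[\tilde p<c]$ is connected, since each of its points can be joined within it to a vertex and then, along descending edges, to the connected subset $\bigcup_{k\leq-2}W_k$. Likewise, $[\tilde p>c]$ is connected. These sets are dense in $M^-=M'\cap[\tilde p\leq c]$ and $M^+=M'\cap[\tilde p\geq c]$, respectively, so $M^\pm$ are connected too.

As $\Sigma$ is connected, $H_1(\widetilde M)$ is generated by the images of the groups $H_1(W_k)$. Each of these images is carried by $[\tilde p<c]$ or by $[\tilde p>c]$. This is obvious for $k\notin\{-1,0\}$. For $k=-1$, it follows from \eqref{eq:gp} and $W_{-1}-\Sigma_0\subset[\tilde p<0]$. For $k=0$, it follows from the choice of $\Theta$ and \eqref{eq:gp}, since $A\subset[\tilde p<c]$ or $W-A\subset[\tilde p>c]$. Moreover, $H_1(M')\to H_1(\widetilde M)$ is an isomorphism, because the link of a vertex is a sphere or ball of dimension at least two. Thus the first map in the Mayer--Vietoris sequence
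\[
H_1(M^-)\oplus H_1(M^+)\longrightarrow H_1(M')\longrightarrow\widetilde H_0(F)\longrightarrow0
\]
of the closed subpolyhedra $M^\pm\subset M'$ is onto, and $F$ is connected.

\emph{Condition (c).} Write the points of the star of a vertex $v$ as $(s,w)=(1-s)v+sw$ with $w$ in the link. Then $\tilde p(s,w)=\tilde p(v)+sq(w)$, where $q=\tilde p-\tilde p(v)$ takes both signs on the connected link. Choose $s_0>0$ such that the cones $[s\leq s_0]$ around the vertices of $M$ are disjoint and have diameter less than $\eta$. Let $C$ be the complement in $M$ of the open cones $[s<s_0]$, and consider a point $(s,w)$ with $0<s<s_0$. If $q(w)=0$, move it radially to $(s_0,w)\in C$. Otherwise, follow a path $w(u)$ in the link from $w$ up to the first zero of $q$, and set $s(u)=sq(w)/q(w(u))$. Then $s(u)\to\infty$, and we stop when $s(u)$ first equals $s_0$. In both cases we have reached $C$ by a path inside the cone that avoids $v$ and along which $\tilde p$ is constant.
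\end{proof}

The first consequence answers the question on proper minimal sets.

\begin{corollary}\label{cor:interior}
Every topological manifold $M$ of dimension $n\geq3$ has a continuous self-map with a minimal set that is different from $M$ and has nonempty interior.
\end{corollary}

\begin{proof}
Choose a closed $n$-ball $D\subset M$ and a solid torus $X\cong\T\times[0,1]^{n-1}$ in its interior. By Example~\ref{ex:product} and Theorem~\ref{thm:admissible}, $X$ admits a minimal map. By Tietze's theorem, this map extends to a map $M\to D$.
\end{proof}

For the question of monotonicity, the methods of \cite{Edeko} also give a positive statement.

\begin{corollary}\label{cor:monotone}
For every $n\geq3$, the torus $\T^n$ admits a minimal map that is not monotone. On the other hand, every minimal map of nonzero degree on a closed connected oriented manifold is monotone.
\end{corollary}

\begin{proof}
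A monotone surjection between compact connected manifolds induces a surjection of fundamental groups \cite[Theorem~1.1]{CGM}. The map from Theorem~\ref{thm:main} induces an endomorphism of $\pi_1(\T^n)=\Z^n$ with cyclic image, so it is not monotone.

Now let $g\colon M\to M$ be minimal of nonzero degree. By the criterion in \cite[Section~2]{Edeko}, it suffices to show that $g^{-1}(V)$ is connected for each nonempty connected open set $V$. The components of $g^{-1}(V)$ are open and map properly to $V$. Only finitely many meet a given fiber, and their degrees add up to $\deg g$. Hence one of them maps onto $V$. If there were a second component $O$, then $g(M\setminus O)=M$. But a minimal map sends no proper closed subset onto the whole space \cite{KST01}.
\end{proof}

In low dimensions, Theorem~\ref{thm:main} yields a classification.

\begin{corollary}\label{cor:classification}
Let $M$ be a compact connected three-manifold with nonempty boundary or a closed connected orientable PL four-manifold. Then $M$ admits a minimal map if and only if $\ub_1(M)>0$.
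\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:main}. If $\ub_1(M)=0$, then in both cases all odd Betti numbers vanish. The Lefschetz numbers of the iterates of a self-map are then the power sums of its eigenvalues on homology. Since one eigenvalue is $1$, these sums do not all vanish. So every self-map has a periodic point and is not minimal.
\end{proof}

For example, every handlebody of positive genus and the exterior of every tame knot admit minimal maps. So does the product of two closed orientable surfaces of genus two. Its Euler characteristic is $4$, so all of its homeomorphisms have periodic points by Fuller's theorem \cite{Fuller}. Thus the result of \cite{BK18} quoted in the introduction has no converse, even for closed manifolds.

\begin{remark}
By Example~\ref{ex:product}, there are minimal skew products on $\T\times Y$ for every nondegenerate dendrite $Y$ with a dense set of endpoints. In contrast, minimal sets of fiber-preserving maps in tree bundles are nowhere dense \cite{KST14}. The assumption on arcs in Definition~\ref{def:admissible} can therefore not be omitted, and by \cite{BOT05} neither can the assumption $\dim M\geq3$ in Theorem~\ref{thm:main}.
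\end{remark}

\begin{remark}
The condition $\ub_1(M)>0$ is necessary for an irrational rotation factor. Otherwise the factor map would lift to a bounded function $\psi\colon M\to\R$ for which $\psi\circ g-\psi$ is a nonzero constant. Hence Theorem~\ref{thm:main} describes exactly which compact connected PL manifolds of dimension at least three carry a minimal extension of an irrational rotation. The condition is not necessary for minimality alone, as the odd-dimensional spheres show \cite{FH77}, and we do not obtain a classification of all manifolds with $\ub_1(M)=0$ that admit minimal maps. Our maps are also only continuous, and the construction says nothing about proper minimal sets of differentiable maps.
\end{remark}

\end{document}
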